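\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Projections of the Set of Exactly Approximable Vectors]{Projections of the Set of Exactly Approximable Vectors in Every Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11J13, 11J83, 28A78}

\begin{abstract}
We determine the Hausdorff dimension of every linear image of the set of $\psi$-exactly approximable vectors in $\R^n$, and of the set of $\psi$-well-approximable vectors, for all non-increasing $\psi(q)=o(q^{-1-1/n})$. This identifies the exceptional directions in Marstrand's projection theorem for these sets: a $k$-dimensional subspace is exceptional for some order of approximation if and only if its uniform Diophantine exponent exceeds $(n+1)/k-1$. In the plane, only the rational directions are exceptional. We also compute the dimension of almost every fibre, in every direction that is not very singular.
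\end{abstract}

\maketitle

\section{Introduction and Main Results}

Given a non-increasing function $\psi:\N\to(0,1]$, write
$$W(n,\psi):=\left\{\bs\alpha\in[0,1]^n:\max_{i=1}^n\left|\alpha_i-\frac{p_i}{q}\right|<\psi(q)\mbox{ for infinitely many }q\in\N,\ \bs p\in\Z^n\right\}$$
and
$$E(n,\psi):=W(n,\psi)\setminus\bigcup_{0<c<1}W(n,c\psi).$$
These are the sets of $\psi$-\emph{well-approximable} and of $\psi$-\emph{exactly approximable} vectors. Throughout the paper we assume that
\begin{equation}\label{eq:psi}
\psi\mbox{ is non-increasing and }q^{1+1/n}\psi(q)\to0.
\end{equation}
We denote by $\lambda:=\liminf_{q\to\infty}\log(1/\psi(q))/\log q$ the lower order of $1/\psi$, with the convention $1/\infty=0$. If this limit inferior is a limit, we call $\psi$ \emph{regular}. The symbol $\dim$ stands for Hausdorff dimension.

Both sets go back to Jarn\'ik \cite{Jar31}. The dimension of $E(1,\psi)$ was found by Bugeaud \cite{Bug03} and by Bugeaud and Moreira \cite{BM11}. In higher dimension, after work of Beresnevich, Dickinson, and Velani \cite{BDV01} on a coarser notion of exactness, Fregoli \cite{Fre23} settled the case of regular $\psi$ with $q^2\psi(q)\to0$ and $n\geq3$. He did so by projecting onto a coordinate axis and estimating the fibres. The general case is due to Bandi and de Saxc\'e \cite{BS23}.

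\begin{theorem}[Bandi--de Saxc\'e]\label{thm:BS}
Under \eqref{eq:psi}, one has
$$\dim E(n,\psi)=\dim W(n,\psi)=\frac{n+1}{\lambda}.$$
\end{theorem}

Weighted and matrix versions were obtained by Bandi and Fregoli \cite{BF26} and by He, Li, and Wang \cite{HLW26a}.

Theorem \ref{thm:BS} gives the size of $E(n,\psi)$, but says little about how this set lies in $\R^n$. The usual way to study this is through projections and fibres. Let $V\subset\R^n$ be a subspace of dimension $k\geq1$, and let $P$ and $P^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. Every non-zero linear map is such a $P$ followed by an isomorphism. By the theorem of Marstrand and Mattila (see \cite{Mar54} and \cite[Chapter 9]{Mat95}), the equality
\begin{equation}\label{eq:expected}
\dim P(E(n,\psi))=\min\left\{k,\frac{n+1}{\lambda}\right\}
\end{equation}
holds for almost every $V$. That theorem gives no information about any particular $V$.

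Results valid in every direction are known for sets with enough self-similarity, through the work of Peres and Shmerkin \cite{PS09} and of Hochman and Shmerkin \cite{HS12}, and they are automatic for Salem sets. Our sets belong to neither class. Indeed, for $\lambda>1+1/n$ their Fourier dimension is only $2/\lambda$, as shown by Hambrook and Yu \cite{HY23} for $W(n,\psi)$ and by He, Li, and Wang \cite{HLW26b} for $E(n,\psi)$. For an arbitrary prescribed $V$, the only lower bounds we know of are the resulting bound $\min\{k,2/\lambda\}$ and the trivial bound $(n+1)/\lambda-(n-k)$.

In this paper we find the dimension of every projection. The subspaces for which \eqref{eq:expected} can fail are described by two classical exponents. Let $|\cdot|$ be the Euclidean norm, and consider the system
\begin{equation}\label{eq:system}
0<|\bs a|\leq R,\qquad|P\bs a|\leq R^{-\omega},\qquad\bs a\in\Z^n.
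\end{equation}
The \emph{ordinary exponent} $\omega(V)$ is the supremum of those $\omega$ for which \eqref{eq:system} is soluble for arbitrarily large $R$. The \emph{uniform exponent} $\hat\omega(V)$ is the supremum of those $\omega$ for which it is soluble for all large $R$. Minkowski's theorem gives $\omega(V)\geq\hat\omega(V)\geq n/k-1$, and $V$ is called \emph{very singular} if the last inequality is strict.

\begin{theorem}\label{thm:criterion}
Let $1\leq k<n$.
\begin{enumerate}
\item[(i)] Equality \eqref{eq:expected} holds for every regular $\psi$ if and only if
$$\hat\omega(V)\leq\frac{n+1}{k}-1.$$
\item[(ii)] Equality \eqref{eq:expected} holds for every $\psi$ if and only if
$$\omega(V)\leq\frac{n+1}{k}-1.$$
\end{enumerate}
\end{theorem}

If $V$ is an irrational hyperplane, it is classical that $\hat\omega(V)\leq1$. Hence, for regular $\psi$ and for projections $\R^2\to\R$ or $\R^3\to\R^2$, Marstrand's theorem holds for $E(n,\psi)$ in \emph{every} irrational direction. For $n\geq3$ and $k=1$, on the other hand, Khintchine's singular linear forms \cite{Khi26} give exceptional directions whose coordinates are linearly independent over $\mathbb Q$.

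Theorem \ref{thm:criterion} follows from a formula which also covers the exceptional subspaces. For $X,Y>0$, put
$$B(X,Y):=\{\bs x\in\R^n:|P^\perp\bs x|\leq X,\ |P\bs x|\leq Y\},\qquad N(X,Y):=\#\big(\Z^n\cap B(X,Y)\big),$$
and for large $Q\in\N$ let
\begin{equation}\label{eq:delta}
\delta(Q):=\inf_{\psi(Q)\leq\rho<1}\frac{\log\big(Q^{n+1}/N(Q,Q\rho)\big)}{\log(1/\rho)}.
\end{equation}

\begin{theorem}\label{thm:formula}
For every subspace $V$ of dimension $1\leq k\leq n$ and every $\psi$ satisfying \eqref{eq:psi},
$$\dim P(E(n,\psi))=\dim P(W(n,\psi))=\min\Big\{k,\ \limsup_{Q\to\infty}\delta(Q)\Big\}.$$
\end{theorem}

For algebraic subspaces the right-hand side has a closed form.

\begin{cor}\label{cor:algebraic}
If $V$ is spanned by vectors with real algebraic coordinates, then
$$\dim P(E(n,\psi))=\min\left\{k,\ \min_U\left(\dim P(U)+\frac{n+1-\dim U}{\lambda}\right)\right\},$$
where $U$ runs over all rational subspaces of $\R^n$, including $\{\bs0\}$.
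\end{cor}

Our last result concerns the fibres of $P$.

\begin{theorem}\label{thm:fibres}
Let $1\leq k<n$, and let $\psi$ be regular with $1+1/n<\lambda<(n+1)/k$.
\begin{enumerate}
\item[(i)] If $\hat\omega(V)<(n+1)/k-1$, then $P(E(n,\psi))$ has full Lebesgue measure in $P([0,1]^n)$.
\item[(ii)] If $V$ is not very singular, then for almost every $\bs y\in P([0,1]^n)$ one has
$$\dim\big(E(n,\psi)\cap P^{-1}(\bs y)\big)=\frac{n+1}{\lambda}-k.$$
\end{enumerate}
\end{theorem}

The reason behind these results is the following. The projections of the rational points with one denominator $q\asymp Q$ occupy about $Q^n/N(Q,Q\rho)$ balls of radius $\rho$. We show that, in every direction, the overlaps between \emph{different} denominators cause no further loss of dimension. The roughly $Q$ available denominators can therefore make up for a loss of a factor $Q$ within each of them. This is why the threshold in Theorem \ref{thm:criterion} is $(n+1)/k-1$ rather than the Dirichlet exponent $n/k-1$.

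Several of our tools are borrowed. We use Kaufman's measures built from prime denominators \cite{Kau81}, which were adapted to exact approximation by Fraser and Wheeler \cite{FW23}. The idea of showing that such a measure gives full mass to $E(n,\psi)$, instead of removing points from its support, is taken from \cite{HLW26b}. The pointwise Fourier decay of these measures cannot give more than $2/\lambda$. We estimate instead an energy adapted to $V$, in the spirit of \cite{Kau68}, and reduce it by duality to the counting function $N$. Theorem \ref{thm:BS} is needed for our lower bounds only when $\sum_q(q\psi(q))^n$ diverges.

\begin{rmk}
Our method does not give the Hausdorff measure of the projections in their own dimension. We also leave open the dimension of typical fibres for very singular $V$. Theorem \ref{thm:criterion} does not extend to non-linear maps. The function $\bs\alpha\mapsto|\bs\alpha|^2$ takes only $O(Q^3)$ values at the rational points of a bounded set with denominator at most $Q$. It therefore maps $W(n,\psi)$ to a set of dimension at most $3/\lambda$, whatever the value of $n$.
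\end{rmk}

\section{Reduction to Counting}\label{sec:counting}

Implied constants in this section depend only on $n$. We will often use the bounds
\begin{equation}\label{eq:trivial}
Q\ll\frac{Q^{n+1}}{N(Q,Q\rho)}\leq Q^{n+1}\qquad(Q\geq1,\ 0<\rho\leq1).
\end{equation}
The next lemma collects three standard facts from the geometry of numbers.

\begin{lem}\label{lem:count}
Let $X,Y,X',Y'>0$.
\begin{enumerate}
\item[(a)] The number of integer points in any translate of $B(X,Y)$ is
$$\ll(1+X/X')^{n-k}(1+Y/Y')^kN(X',Y').$$
\item[(b)] One has $N(1/X,1/Y)\ll X^{k-n}Y^{-k}N(X,Y)$.
\item[(c)] If $X\geq\max\{1,Y\}$, then $P(\Z^n\cap[-4X,4X]^n)$ is covered by $O(X^n/N(X,Y))$ closed balls of radius $2Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $B(X,Y)$ is covered by $O((1+X/X')^{n-k}(1+Y/Y')^k)$ translates of $\frac12B(X',Y')$. The difference of two integer points in one such translate lies in $B(X',Y')$. This proves (a).

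For (b), let $f(\bs x):=\exp(-\pi|P^\perp\bs x|^2/X^2-\pi|P\bs x|^2/Y^2)$. Its Fourier transform is positive, and is $\gg X^{n-k}Y^k$ on $B(1/X,1/Y)$. By Poisson summation and (a),
$$X^{n-k}Y^kN(1/X,1/Y)\ll\sum_{\bs a\in\Z^n}f(\bs a)\leq\sum_{j\geq1}e^{-\pi(j-1)^2}N(jX,jY)\ll N(X,Y).$$

For (c), take a maximal subset $\mathcal A$ of $\Z^n\cap[-4X,4X]^n$ whose points have projections more than $2Y$ apart. The balls of radius $2Y$ about these projections form a cover. The sets $\bs a+(\Z^n\cap B(X,Y))$ with $\bs a\in\mathcal A$ are disjoint and lie in a ball of radius $O(X)$. Hence $\#\mathcal A\cdot N(X,Y)\ll X^n$.
\end{proof}

Part (c) gives the upper bound in Theorem \ref{thm:formula}.

\begin{lem}\label{lem:upper}
One has $\dim P(W(n,\psi))\leq\limsup_{Q\to\infty}\delta(Q)$.
\end{lem}

\begin{proof}
Let $s>s'>\limsup\delta(Q)$, and note that $s'>0$ by \eqref{eq:trivial}. For each large $Q$ there is $\rho\in[\psi(Q),1)$ with $Q^{n+1}/N(Q,Q\rho)\leq\rho^{-s'}$. By \eqref{eq:trivial}, we have $\rho^{s'}\ll1/Q$.

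Let $A_Q$ be the set of $\bs\alpha\in[0,1]^n$ such that $\max_i|\alpha_i-p_i/q|<\psi(q)$ for some $Q\leq q<2Q$ and $\bs p\in\Z^n$. Any such $\bs p$ lies in $[-4Q,4Q]^n$, and $\psi(q)\leq\rho$. Apply Lemma \ref{lem:count}(c) with $X=Q$ and $Y=Q\rho$, and divide by each of the $Q$ values of $q$. We find that $P(A_Q)$ is covered by $O(\rho^{-s'})$ balls of radius $(2+\sqrt n)\rho$. The sum of the $s$-th powers of these radii is $O_{s,s'}(Q^{-(s-s')/s'})$, which is summable over $Q=2^j$. Since $W(n,\psi)\subset\limsup_jA_{2^j}$, it follows that $\mathcal H^s(P(W(n,\psi)))=0$.
\end{proof}

\section{Measures on the Exact Set}\label{sec:measures}

For $0<s<n$, write $s_1:=\min\{s,k\}$ and $s_2:=s-s_1$, and define
\begin{equation}\label{eq:h}
h_s(Q):=\inf_{\rho,\sigma\in[\psi(Q),1]}\frac{Q^{n+1}\rho^{s_1}\sigma^{s_2}}{N(Q\sigma,Q\rho)}.
\end{equation}
This section is devoted to the following statement, which supplies our lower bounds.

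\begin{prop}\label{prop:main}
Assume that $\sum_q(q\psi(q))^n<\infty$. Let $0<s<n$, and suppose that for some $\varepsilon>0$ one has $h_s(Q)\geq Q^\varepsilon$ for infinitely many $Q\in\N$.
\begin{enumerate}
\item[(i)] If $s<k$, then $\dim P(E(n,\psi))\geq s$.
\item[(ii)] If $s>k$, then $\dim(E(n,\psi)\cap P^{-1}(\bs y))\geq s-k$ for almost every $\bs y\in P([0,1]^n)$.
\end{enumerate}
\end{prop}

Fix a non-negative $\varphi\in C_c^\infty((0,1)^n)$ of integral $1$, and let $\bs1:=(1,\dots,1)$. For $0<c<1$ and a prime $q$, put $\ell_q:=(1-c)\psi(q)$ and
$$f_{q,c}(\bs x):=\frac1{(q\ell_q)^n}\sum_{\bs p\in\Z^n}\varphi\left(\frac{\bs x-\bs p/q-c\psi(q)\bs1}{\ell_q}\right).$$
We call the term indexed by $\bs p$, with its normalising factor, the \emph{bump at $\bs p/q$}. It has mass $q^{-n}$, and every $\bs x$ in its support satisfies
\begin{equation}\label{eq:bump}
c\psi(q)<x_i-p_i/q<\psi(q)\qquad(1\leq i\leq n).
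\end{equation}
The function $f_{q,c}$ is $q^{-1}\Z^n$-periodic with mean $1$. Its Fourier coefficient at $\bs\xi\in\Z^n$ vanishes unless $\bs\xi\in q\Z^n$, in which case it has modulus $|\hat\varphi(\ell_q\bs\xi)|$.

Let $\mathcal Q$ be the set of primes in $(Q/2,Q]$, so that $\#\mathcal Q\gg Q/\log Q$, and set
$$F_{Q,c}:=\frac1{\#\mathcal Q}\sum_{q\in\mathcal Q}f_{q,c}.$$
Each $f_{q,c}$ gives mass $q^{-n}$ to every axis-parallel cube of side $1/q$. Therefore
\begin{equation}\label{eq:weak}
\lim_{Q\to\infty}\int HF_{Q,c}=\int H
\end{equation}
for every compactly supported Riemann integrable function $H$.

For $r\in\N$, let $D(r,c)$ be the open set of all $\bs x\in\R^n$ such that $\max_i|x_i-p'_i/r|<c\psi(r)$ for some $\bs p'\in\Z^n$. We first bound the mass of these sets, by an overlap estimate of the classical kind (compare \cite{HLW26a,HLW26b}).

\begin{lem}\label{lem:overlap}
Let $\Omega\subset(0,1)^n$ be compact, and let $q$ be a prime such that $\psi(q)$ is less than the distance from $\Omega$ to the boundary of $[0,1]^n$. Then, for every $r\in\N$,
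$$\int_{\Omega\cap D(r,c)}f_{q,c}\ll(1-c)^{-n}(r\psi(r))^n,$$
where the implied constant depends only on $n$ and $\varphi$.
\end{lem}

\begin{proof}
Put $M:=\max\{\psi(q),\psi(r)\}$. Consider the pairs $(\bs p,\bs p')$ such that the bump at $\bs p/q$ meets both $\Omega$ and the cube of $D(r,c)$ centred at $\bs p'/r$. Each pair contributes
$$\ll q^{-n}\min\{1,(\psi(r)/\ell_q)^n\}\leq q^{-n}(1-c)^{-n}(\psi(r)/M)^n$$
to the integral. It is thus enough to show that there are $O((qrM)^n)$ pairs.

For each pair we have $0<p_i<q$ for all $i$, and $\bs z:=\bs p/q-\bs p'/r$ lies in $(-2M,2M)^n$. Moreover, $\bs z\neq\bs0$. Otherwise $q$ would divide $r$, so that $c\psi(r)\leq c\psi(q)$, and the cube would miss the bump by \eqref{eq:bump}. Note that, for any $L>0$, the cube $(-L,L)^n$ contains $O(L^n)$ non-zero integer points.

If $q\nmid r$, then $qr\bs z\in\Z^n$ determines $\bs p$ modulo $q$, and hence determines the pair. This leaves $O((qrM)^n)$ pairs. If $q\mid r$, then $r\bs z\in\Z^n$. There are then $O((rM)^n)$ values of $\bs z$, and each comes from at most $q^n$ pairs.
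\end{proof}

We now introduce the energy adapted to $V$. For a finite signed measure or an integrable function $g$ on $\R^n$, let
$$\|g\|_s^2:=\int_{\R^n}|\hat g(\bs\xi)|^2w_s(\bs\xi)\,d\bs\xi,\qquad w_s(\bs\xi):=(1+|P\bs\xi|)^{s_1-k}(1+|P^\perp\bs\xi|)^{s_2-(n-k)}.$$
The triangle inequality shows that
\begin{equation}\label{eq:peetre}
w_s(\bs\zeta)\leq(1+|\bs\zeta-\bs\xi|)^nw_s(\bs\xi)\qquad(\bs\xi,\bs\zeta\in\R^n).
\end{equation}

\begin{lem}\label{lem:energy}
Let $G\in C_c^\infty(\R^n)$ and $0<c<1$. If $Q\geq2$ and $h_s(Q)\geq1$, then
$$\|G\cdot(F_{Q,c}-1)\|_s^2\ll\frac{(\log Q)^4}{h_s(Q)},$$
where the implied constant is independent of $Q$.
\end{lem}

\begin{proof}
Write $F:=F_{Q,c}$ and $\theta:=\psi(Q)$. Taking $\rho=\sigma=\theta$ in \eqref{eq:h} gives $Q^{n+1}\theta^s\geq1$, so that $\log(1/\theta)\ll\log Q$.

The Fourier transform of $G\cdot(F-1)$ at $\bs\zeta$ is $\sum_{\bs\xi\neq\bs0}\hat F(\bs\xi)\hat G(\bs\zeta-\bs\xi)$, where $\bs\xi$ runs over $\Z^n$. The sum $\sum_{\bs\xi}|\hat G(\bs\zeta-\bs\xi)|$ is bounded uniformly in $\bs\zeta$. Hence the Cauchy--Schwarz inequality and \eqref{eq:peetre} give
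$$\|G\cdot(F-1)\|_s^2\ll\sum_{\bs\xi\neq\bs0}|\hat F(\bs\xi)|^2\int|\hat G(\bs\zeta-\bs\xi)|w_s(\bs\zeta)\,d\bs\zeta\ll\sum_{\bs\xi\neq\bs0}|\hat F(\bs\xi)|^2w_s(\bs\xi).$$

Next we separate the denominators. The number of primes $q$ such that a given $\bs\xi\neq\bs0$ lies in $q\Z^n$ is at most $\log_2|\bs\xi|\ll(1+\theta|\bs\xi|)\log Q$. For $q\in\mathcal Q$ we have $\ell_q\geq(1-c)\theta$, and so $|\hat\varphi(\ell_q\bs\xi)|^2\ll(1+\theta|\bs\xi|)^{-n-2}$. A second use of the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:separate}
\sum_{\bs\xi\neq\bs0}|\hat F(\bs\xi)|^2w_s(\bs\xi)\ll\frac{\log Q}{(\#\mathcal Q)^2}\sum_{q\in\mathcal Q}S_q,\qquad S_q:=\sum_{\bs\xi\in q\Z^n}\frac{w_s(\bs\xi)}{(1+\theta|\bs\xi|)^{n+1}}.
\end{equation}

To bound $S_q$, group the vectors $\bs\xi\in q\Z^n$ according to the largest $\rho,\sigma\in\{1,\frac12,\frac14,\dots\}$ for which $|P\bs\xi|\leq1/\rho$ and $|P^\perp\bs\xi|\leq1/\sigma$. Within one group,
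$$w_s(\bs\xi)\ll\rho^{k-s_1}\sigma^{n-k-s_2}\qquad\mbox{and}\qquad1+\theta|\bs\xi|\gg t:=\max\{1,\theta/\rho,\theta/\sigma\}.$$
By Lemma \ref{lem:count}(b), the size of the group is at most
$$N\left(\frac1{q\sigma},\frac1{q\rho}\right)\ll Q^{-n}\sigma^{k-n}\rho^{-k}N(Q\sigma,Q\rho).$$
Put $\rho':=\max\{\rho,\theta\}\leq t\rho$ and $\sigma':=\max\{\sigma,\theta\}\leq t\sigma$. The contribution of the group to $S_q$ is then
$$\ll t^{-n-1}\frac{N(Q\sigma,Q\rho)}{Q^n\rho^{s_1}\sigma^{s_2}}\leq t^{s-n-1}\frac{N(Q\sigma',Q\rho')}{Q^n(\rho')^{s_1}(\sigma')^{s_2}}\leq\frac{Q}{t\,h_s(Q)}.$$
Since $t^{-1}\leq\min\{1,\rho/\theta\}^{1/2}\min\{1,\sigma/\theta\}^{1/2}$, the sum of $t^{-1}$ over all groups is $O((\log Q)^2)$. Thus $S_q\ll Q(\log Q)^2/h_s(Q)$, and the lemma follows from \eqref{eq:separate}.
\end{proof}

Iterating the two lemmas gives measures on $E(n,\psi)$ that are close, in energy, to a given smooth density.

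\begin{lem}\label{lem:measure}
Assume the hypotheses of Proposition \ref{prop:main}. Let $G_0\in C_c^\infty((0,1)^n)$ be non-negative, and let $\eta>0$. Then there are non-negative smooth functions $G_1,G_2,\dots$ and a finite Borel measure $\mu$, all supported in $\supp G_0$, such that
$$\sum_{j\geq1}\|G_j-G_{j-1}\|_s\leq\eta,\qquad\|G_j-\mu\|_s\to0,\qquad\mu\big(\R^n\setminus E(n,\psi)\big)=0.$$
\end{lem}

\begin{proof}
Let $c_j:=1-2^{-j}$. We choose increasing sequences of integers $T_j$ and $Q_j$, in the order $T_1,Q_1,T_2,Q_2,\dots$, and put
$$G_j:=G_{j-1}F_{Q_j,c_j},\qquad D_j:=\bigcup_{r\geq T_j}D(r,c_j),\qquad U_j:=\bigcup_{T_j\leq r<T_{j+1}}D(r,c_j).$$
We require that
\begin{gather}
\int_{D_j}G_j<2^{-j},\label{eq:req1}\\
\int G_j<1+\int G_0\qquad\mbox{and}\qquad\int_{U_i}G_j<2^{-i}\quad(1\leq i<j),\label{eq:req2}\\
\|G_j-G_{j-1}\|_s\leq2^{-j}\eta.\label{eq:req3}
\end{gather}

Suppose that $G_{j-1}$ has been constructed. It is bounded, and $\sum_r(r\psi(r))^n$ converges. By Lemma \ref{lem:overlap} with $\Omega=\supp G_0$, we can therefore fix $T_j$ so that \eqref{eq:req1} holds for all large $Q_j$. The sets $U_i$ with $i<j$ are now determined. The inequalities \eqref{eq:req2} hold with $G_{j-1}$ in place of $G_j$, by the previous step and the inclusion $U_{j-1}\subset D_{j-1}$. By \eqref{eq:weak}, they hold for $G_j$ as soon as $Q_j$ is large. Finally, we take $Q_j$ large with $h_s(Q_j)\geq Q_j^\varepsilon$, and Lemma \ref{lem:energy} gives \eqref{eq:req3}.

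Let $\mu$ be a weak limit of a subsequence of the measures $G_j(\bs x)\,d\bs x$. Along this subsequence $\hat G_j\to\hat\mu$ pointwise. The full sequence is Cauchy for $\|\cdot\|_s$, so $\|G_j-\mu\|_s\to0$.

For every $j$ we have $\supp\mu\subset\supp F_{Q_j,c_j}$. Hence $\supp\mu\subset W(n,\psi)$ by \eqref{eq:bump}. The sets $U_i$ are open, so \eqref{eq:req2} gives $\mu(U_i)\leq2^{-i}$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in only finitely many $U_i$. Since $c_i\to1$, for each $c<1$ such a point lies in only finitely many $D(r,c)$, and so it does not belong to $W(n,c\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use two standard facts \cite[Lemma 12.12 and Chapter 8]{Mat95}. For $0<u<d$, a finite compactly supported measure $\nu$ on $\R^d$ has finite $u$-energy if $\int|\hat\nu(\bs\xi)|^2(1+|\bs\xi|)^{u-d}\,d\bs\xi<\infty$. In that case, every set of positive $\nu$-measure has dimension at least $u$.

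(i) Apply Lemma \ref{lem:measure} with $G_0\neq0$ and $\eta<\|G_0\|_s$. Then $\mu\neq0$ and $\|\mu\|_s<\infty$. Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ on $[0,1]^n$. Since $\hat\mu=\hat\mu*\hat\chi$, we have
$$|\hat\mu(\bs\zeta)|^2\ll\int_{\R^n}|\hat\mu(\bs\xi)|^2|\hat\chi(\bs\zeta-\bs\xi)|\,d\bs\xi.$$
For $\bs\zeta\in V$ we have $w_s(\bs\zeta)=(1+|\bs\zeta|)^{s-k}$. Integrating over $V$, and using \eqref{eq:peetre} and the rapid decay of $\hat\chi$, we obtain
$$\int_V|\hat\mu(\bs\zeta)|^2(1+|\bs\zeta|)^{s-k}\,d\bs\zeta\ll\|\mu\|_s^2<\infty.$$
The restriction of $\hat\mu$ to $V$ is the Fourier transform of $P_*\mu$. Hence $\dim P(K)\geq s$ for any compact $K\subset E(n,\psi)$ with $\mu(K)>0$.

(ii) Now $w_s(\bs\xi)=(1+|P^\perp\bs\xi|)^{s-n}$. Let $\mathcal S$ be the Sobolev space of tempered distributions $\nu$ on $V^\perp$ with
$$\|\nu\|_{\mathcal S}^2:=\int_{V^\perp}|\hat\nu(\bs\xi)|^2(1+|\bs\xi|)^{(s-k)-(n-k)}\,d\bs\xi<\infty.$$
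For $g\in C_c^\infty(\R^n)$ and $\bs y\in V$, let $g^{\bs y}$ be the function $\bs z\mapsto g(\bs y+\bs z)$ on $V^\perp$. Plancherel's theorem in the variable $\bs y$ gives $\|g\|_s^2=\int_V\|g^{\bs y}\|_{\mathcal S}^2\,d\bs y$.

Apply Lemma \ref{lem:measure} with arbitrary $G_0$ and $\eta$. The maps $\bs y\mapsto G_j^{\bs y}$ converge, in $L^2(V;\mathcal S)$ and almost everywhere, to a map $\bs y\mapsto\mu^{\bs y}$ such that
\begin{equation}\label{eq:close}
\int_V\|\mu^{\bs y}-G_0^{\bs y}\|_{\mathcal S}^2\,d\bs y\leq\eta^2.
\end{equation}
Almost every $\mu^{\bs y}$ is a non-negative distribution of compact support, hence a finite measure, and it has finite $(s-k)$-energy. For $g\in C_c^\infty(\R^n)$ we have
$$\int g\,d\mu=\int_V\int_{V^\perp}g(\bs y+\bs z)\,d\mu^{\bs y}(\bs z)\,d\bs y,$$
because both sides equal $\lim_j\int gG_j$. This identity extends to non-negative Borel functions $g$. It follows that, for almost every $\bs y$, the translate of $\mu^{\bs y}$ by $\bs y$ is carried by $E(n,\psi)\cap P^{-1}(\bs y)$.

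Let $Z$ be the set of $\bs y\in V$ for which this fibre is empty or has dimension less than $s-k$. We have shown that $\mu^{\bs y}=0$ for almost every $\bs y\in Z$. By \eqref{eq:close}, the set $Z$ lies in a measurable set over which the integral of $\|G_0^{\bs y}\|_{\mathcal S}^2$ is at most $\eta^2$. As $\eta$ is arbitrary, $G_0^{\bs y}=0$ for almost every $\bs y\in Z$. We apply this to countably many functions $G_0$ whose sets of positivity cover $(0,1)^n$, and conclude that $Z\cap P([0,1]^n)$ is null.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\Delta:=\min\{k,\limsup\delta(Q)\}$. By Lemma \ref{lem:upper}, it remains to show that $\dim P(E(n,\psi))\geq\Delta$.

If $\sum_q(q\psi(q))^n$ diverges, then $\lambda=1+1/n$, and $\dim E(n,\psi)=n$ by Theorem \ref{thm:BS}. Since $E(n,\psi)\subset P(E(n,\psi))+V^\perp$, this forces $\dim P(E(n,\psi))=k$.

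Suppose that the series converges, and let $0<s<s'<\Delta$. For infinitely many $Q$ we have $Q^{n+1}/N(Q,Q\rho)\geq\rho^{-s'}$ for all $\rho\in[\psi(Q),1]$. A weighted geometric mean of this bound and \eqref{eq:trivial} gives
$$\frac{Q^{n+1}}{N(Q,Q\rho)}\gg\rho^{-s}Q^{1-s/s'}.$$
As $s<k$, we may take $\sigma=1$ in \eqref{eq:h}. Thus $h_s(Q)\gg Q^{1-s/s'}$ for these $Q$, and Proposition \ref{prop:main}(i) gives $\dim P(E(n,\psi))\geq s$.
\end{proof}

By \eqref{eq:trivial}, the quotient in \eqref{eq:delta} is at least $k-o(1)$ when $\rho\geq Q^{-1/k}$. In applying Theorem \ref{thm:formula}, we may and will therefore restrict the infimum to
\begin{equation}\label{eq:range}
\psi(Q)\leq\rho\leq Q^{-1/k}.
\end{equation}
In this range, constant factors in $N(Q,Q\rho)$ change the quotient only by $o(1)$. From now on we write $\lambda_0:=(n+1)/k$.

We also record what happens when \eqref{eq:system} has no solution, for some $\omega>0$ and $R\geq2$. In that case $N(R/2,R^{-\omega})=1$, and Lemma \ref{lem:count}(a) gives
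\begin{equation}\label{eq:nosolution}
N(X,Y)\ll(1+X/R)^{n-k}(1+YR^\omega)^k\qquad(X,Y>0).
\end{equation}
In particular, for $Q=\lfloor R\rfloor$,
\begin{equation}\label{eq:goodscale}
N(Q,Q\rho)\ll_\omega1+Q^{k(1+\omega)}\rho^k\qquad(0<\rho\leq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The left-hand side of \eqref{eq:expected} never exceeds the right-hand side, since $P$ is Lipschitz.

\emph{Sufficiency.} Let $\eta>0$ and $\omega:=\lambda_0-1+\eta$. If $\hat\omega(V)\leq\lambda_0-1$, then \eqref{eq:goodscale} holds for infinitely many $Q$. If $\omega(V)\leq\lambda_0-1$, it holds for all large $Q$. For such $Q$, and for $\rho$ as in \eqref{eq:range}, we have
$$\frac{Q^{n+1}}{N(Q,Q\rho)}\gg\min\{Q^{n+1},Q^{-k\eta}\rho^{-k}\}\geq\min\{Q^{n+1},\rho^{-k+k^2\eta}\}.$$
Hence
$$\delta(Q)\geq\min\left\{\frac{(n+1)\log Q}{\log(1/\psi(Q))},\ k-k^2\eta\right\}-o(1).$$
In case (i), the first term of the minimum tends to $(n+1)/\lambda$ along any sequence of $Q$. In case (ii), we may choose a sequence along which it does. Letting $\eta\to0$, we obtain \eqref{eq:expected} from Theorem \ref{thm:formula}.

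\emph{Necessity.} Let $\omega>\lambda_0-1$, and fix $\varepsilon\in(0,1)$ with $\omega(1-\varepsilon)-\varepsilon>\lambda_0-1$. Suppose that $\bs a$ solves \eqref{eq:system} for a large $R$, and put $Q:=\lceil R^{1/(1-\varepsilon)}\rceil$. The vectors $j\bs a$ with $0\leq j\leq Q^\varepsilon$ lie in $B(Q,Q^{1-\lambda_0})$. Thus
\begin{equation}\label{eq:badscale}
N(Q,Q^{1-\lambda_0})\geq Q^\varepsilon.
\end{equation}

If $\hat\omega(V)>\lambda_0-1$, we can choose $\omega$ so that \eqref{eq:badscale} holds for all large $Q$. The function $\psi(q)=q^{-\lambda_0}$ is regular, and it satisfies \eqref{eq:psi} because $k<n$. For this function, $\delta(Q)\leq(n+1-\varepsilon)/\lambda_0<k$ for all large $Q$. Hence \eqref{eq:expected} fails.

If $\omega(V)>\lambda_0-1$, we can choose $\omega$ so that \eqref{eq:badscale} holds along a sequence $Q_1<Q_2<\cdots$. Set $Q_0:=0$ and $\psi(q):=Q_j^{-\lambda_0}$ for $Q_{j-1}<q\leq Q_j$. This function satisfies \eqref{eq:psi} and has $\lambda=\lambda_0$. For $Q_{j-1}<Q\leq Q_j$ and $\rho=\psi(Q)$, Lemma \ref{lem:count}(a) gives
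$$\frac{Q^{n+1}}{N(Q,Q\rho)}\ll\frac{Q\cdot Q_j^n}{N(Q_j,Q_j\rho)}\leq Q_j^{n+1-\varepsilon}.$$
Again $\limsup\delta(Q)\leq(n+1-\varepsilon)/\lambda_0<k$, and \eqref{eq:expected} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebraic}]
We use the parametric form of the Subspace Theorem, due to Schmidt and to Faltings and W\"ustholz \cite{FW94}, as formulated in \cite{BrS24}. Let $g_t=a_tL$, where $(a_t)$ is a one-parameter group of positive diagonal matrices and $L$ is an invertible matrix with real algebraic entries. For a rational subspace $U$, let $\tau(U)$ be the exponential growth rate in $t$ of the covolume of $g_t(U\cap\Z^n)$. Let $\Phi$ be the largest convex function on $[0,n]$ such that $\Phi(\dim U)\leq\tau(U)$ for all rational $U$. The theorem states that the successive minima $m_i(t)$ of $g_t\Z^n$ satisfy
$$\lim_{t\to\infty}\frac1t\log\big(m_1(t)\cdots m_i(t)\big)=\Phi(i)\qquad(1\leq i\leq n).$$

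Since $V$ and $V^\perp$ have algebraic orthonormal bases, this applies to $e^tP+P^\perp$, for which $\tau(U)=\dim P(U)$. With $\rho=e^{-t}$, the usual count of lattice points in a ball gives
$$N(Q,Q\rho)\asymp\max_{0\leq i\leq n}\frac{Q^i}{m_1(t)\cdots m_i(t)}=\rho^{o(1)}\max_{0\leq i\leq n}Q^i\rho^{\Phi(i)}=\rho^{o(1)}\max_UQ^{\dim U}\rho^{\dim P(U)}$$
as $\rho\to0$, uniformly in $Q$. The last equality holds because the maximum over $i$ is attained at a vertex of the graph of $\Phi$. In the range \eqref{eq:range}, the quotient in \eqref{eq:delta} is therefore
$$\min_U\left(\dim P(U)+(n+1-\dim U)\frac{\log Q}{\log(1/\rho)}\right)+o(1).$$
The main term is smallest at $\rho=\psi(Q)$, and $\limsup\log Q/\log(1/\psi(Q))=1/\lambda$. The corollary now follows from Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Here $\psi(Q)=Q^{-\lambda+o(1)}$ with $\lambda>1+1/n$, so $\sum_q(q\psi(q))^n$ converges.

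(i) Choose $\omega$ with $\hat\omega(V)<\omega<\lambda_0-1$. Then \eqref{eq:goodscale} holds for infinitely many $Q$. For such $Q$ and for $k<s<n$, it gives
$$h_s(Q)\gg\psi(Q)^{s-k}\min\big\{Q^{n+1}\psi(Q)^k,\ Q^{n+1-k(1+\omega)}\big\}.$$
Both $k\lambda$ and $k(1+\omega)$ are less than $n+1$. The right-hand side thus exceeds a positive power of $Q$ when $s$ is close enough to $k$. By Proposition \ref{prop:main}(ii), almost every fibre has positive dimension, and in particular is non-empty.

(ii) If $s>(n+1)/\lambda$, then $\mathcal H^s(W(n,\psi))=0$. By the slicing inequality \cite[Theorem 7.7]{Mat95}, almost every fibre is then $\mathcal H^{s-k}$-null. This gives the upper bound.

For the lower bound, let $k<s<(n+1)/\lambda$ and $\eta>0$. As $V$ is not very singular, \eqref{eq:nosolution} holds with $\omega=n/k-1+\eta$ for arbitrarily large $R$. For such $R$, put
$$Q:=\big\lceil R^{(n/k-1)/(\lambda-1)}\big\rceil,\qquad\mbox{so that}\qquad R^{n/k-1}\asymp Q^{\lambda-1}.$$
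For $\rho\geq\psi(Q)$ and large $R$, we have $Q\rho R^\omega\gg\psi(Q)Q^\lambda R^\eta\geq1$. Hence \eqref{eq:nosolution} gives
$$N(Q\sigma,Q\rho)\ll\big(1+(Q\sigma/R)^{n-k}\big)(Q\rho)^kR^{n-k+k\eta}\ll R^{k\eta}\rho^k\big(Q^{\lambda k}+Q^n\sigma^{n-k}\big).$$
Since $k<s<n$, we deduce that
\begin{align*}
h_s(Q)&\gg R^{-k\eta}\inf_{\psi(Q)\leq\sigma\leq1}\min\big\{Q^{n+1-\lambda k}\sigma^{s-k},\ Q\sigma^{s-n}\big\}\\
&\geq R^{-k\eta}\min\big\{Q^{n+1-\lambda s-o(1)},\ Q\big\}.
\end{align*}
Now $\lambda s<n+1$, and $R$ is at most a fixed power of $Q$. For small $\eta$, the last expression therefore exceeds a positive power of $Q$. By Proposition \ref{prop:main}(ii), almost every fibre has dimension at least $s-k$. Letting $s\to(n+1)/\lambda$ along a sequence completes the proof.
\end{proof}

\end{document}
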